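\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The analytic rank of $J_1(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove unconditionally that the analytic rank of the Jacobian of $X_1(q)$ is less than half of its dimension for all large primes $q$.
\end{abstract}
\maketitle

\section{Introduction}
Very little is known about the order of vanishing of a single $L$-function at its central point. The general upper bound is the logarithm of the conductor, although the order is expected to be bounded on average in any natural family. The modular Jacobians are a classical test of this expectation.

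Write $\rank_a J$ for the order of vanishing of the Hasse--Weil $L$-function of $J$ at $s=1$, and let $q$ be prime. Assuming the Generalized Riemann Hypothesis, Brumer \cite{B} showed that
\[
\rank_a J_0(q)\le (\tfrac32+o(1))\dim J_0(q).
\]
Kowalski and Michel \cite{KM} gave the first unconditional bound of this order, and Kowalski, Michel and VanderKam \cite{KMV} obtained
\[
\rank_a J_0(q)\le (1.1891+o(1))\dim J_0(q).
\]
The constant cannot be less than $1/2$, because half of the functional equations are odd.

The Jacobian $J_1(q)$ is much larger. Its dimension is $(q-5)(q-7)/24$, of which $J_0(q)$ accounts for only $O(q)$. Almost all of the corresponding newforms have a non-real character, so their functional equations force no vanishing, and one expects $\rank_aJ_1(q)=o(\dim J_1(q))$. Large sieve inequalities and moments for $\Gamma_1(q)$ have been studied by Iwaniec and Li \cite{IL} and by Chandee and Li \cite{CL}, but we know of no published unconditional bound for the analytic rank with an explicit constant. In this paper we prove one.

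\begin{theorem}\label{thm:rank}
For every sufficiently large prime $q$,
\[
\rank_a J_1(q)\le 0.491\,\dim J_1(q).
\]
\end{theorem}

Thus $J_1(q)$ has provably smaller analytic rank, relative to its dimension, than $J_0(q)$. For another comparison, the method of Iwaniec, Luo and Sarnak \cite{ILS} with Fourier support in $(-2,2)$ leads to the constant $1/2$ for a unitary family, and it requires the Riemann hypothesis. (The average over characters can be used to lower that conditional constant.) Theorem \ref{thm:rank} falls short of the expected bound $o(\dim J_1(q))$, and we make no claim about the Mordell--Weil rank.

Let $r_f$ be the order of the central zero of $L(s,f)$. Then $\rank_aJ_1(q)$ is the sum of $r_f$ over the newforms in $S_2(\Gamma_1(q))$. As in \cite{KMV}, we bound the frequency of every order of vanishing. With $P_i$ the Legendre polynomials, put
\begin{equation}\label{eq:kappa}
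\kappa_j(\theta)=\sum_{0\le i<j}(2i+1)\int_0^\theta P_i(1+2t)^2\,dt,
\qquad c_j=\frac1{1+\kappa_j(1)+\kappa_j(1/3)} .
\end{equation}

\begin{theorem}\label{thm:orders}
For each fixed $j\ge1$, the proportion of newforms $f\in S_2(\Gamma_1(q))$ with $r_f\ge j$ is at most $c_j+o(1)$.
\end{theorem}

For instance, fewer than $6\%$ of the forms have a multiple central zero, and fewer than $0.4\%$ have a zero of order at least three.

We detect the condition $r_f\ge j$ by an expression $G_1+\ov{G_2}$, where each $G_i$ is a combination of mollified derivatives of $L(s,f)$. The numbers $1$ and $1/3$ in \eqref{eq:kappa} are the logarithmic lengths of the two mollifiers. A second piece twisted by the root number goes back to Soundararajan \cite{S1} and to Michel and VanderKam \cite{MV}. Pieces of unequal lengths were used by Khan, Mili\'cevi\'c and Ngo \cite{KMN}.

There are two kinds of second moment to compute, and we treat them differently. The mean of $|G_1|^2$ leads to the binary divisor problem
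\[
ad-bc=n_1n_2,\qquad c\equiv0\pmod q,
\]
where $n_1,n_2$ are the variables of the mollifier. For a single character this restricts the mollifier to length $q^{1/2}$. The average over characters essentially adds the congruence $a\equiv\pm n_2 \pmod q$, and this permits length $q^{1-\delta}$. In the mean of $G_1G_2$ we write $L(\half,f)^2=\epsilon_f|L(\half,f)|^2$. The Gauss sum in the root number $\epsilon_f$ cancels a Gauss sum in Petersson's formula, after which the average over characters places the \emph{modulus} of the Kloosterman sum in a progression modulo $q$. Weil's bound then suffices as long as the product of the two lengths is below $q^{4/3}$.

\section{Notation and background}
\subsection{Newforms}
We refer to \cite{I} and \cite[Chapter 14]{IK} for the facts recalled here. Let $\mathcal X$ be the set of non-trivial even characters modulo $q$. For $\chi\in\mathcal X$ let $\FF_\chi$ be the basis of $S_2(\Gamma_0(q),\chi)$ formed by the newforms
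\[
f(z)=\sum_{n\ge1}\lambda(n)\sqrt n\,e(nz),\qquad\lambda(1)=1,
\]
and let $\FF$ be the union of the $\FF_\chi$. We view $\lambda(n)$ and $\chi(n)$ as functions on $\FF$. There are $O(q)$ newforms with trivial character and we always have $r_f\ll\log q$, so those forms may be ignored.

We have $|\lambda(n)|\le\tau(n)$, $|\lambda(q)|=1$, and
\begin{equation}\label{eq:hecke}
\lambda(m)\lambda(n)=\sum_{g\mid(m,n)}\chi(g)\lambda\Big(\frac{mn}{g^2}\Big),
\qquad \ov\lambda(m)=\ov\chi(m)\lambda(m)\quad(q\nmid m).
\end{equation}
Put $\hat q=\sqrt q/2\pi$, $\gamma(\alpha)=\hat q^{\alpha}\Gamma(1+\alpha)$ and $\Lambda(\alpha)=\gamma(\alpha)L(\half+\alpha,f)$, and let $\ov\Lambda(\alpha)$ be the same function for $\ov f$. The functional equation is
\begin{equation}\label{eq:FE}
\Lambda(\alpha)=\epsilon_f\ov\Lambda(-\alpha),\qquad \epsilon_f=-q^{-1/2}\mathfrak g(\chi)\ov\lambda(q),
\end{equation}
where $\mathfrak g(\chi)$ is the Gauss sum (see also \cite{AL}).

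\subsection{The orthogonality formula}
Let $\omega_f=(4\pi\langle f,f\rangle)^{-1}$, with the inner product on $\Gamma_0(q)\backslash\mathbb H$. Petersson's formula reads
\begin{equation}\label{eq:pet}
\sum_{f\in\FF_\chi}\omega_f\ov\lambda(m)\lambda(n)=\delta_{m=n}-2\pi\sum_{q\mid c}\frac{S_\chi(m,n;c)}cJ_1\Big(\frac{4\pi\sqrt{mn}}c\Big),
\end{equation}
where $S_\chi(m,n;c)=\sum^*_{a\bmod c}\chi(a)e((ma+n\ov a)/c)$. By \cite[Theorem 9.2]{KL},
\begin{equation}\label{eq:weil}
|S_\chi(m,n;c)|\le\tau(c)(m,n,c)^{1/2}(cq)^{1/2}.
\end{equation}
For the ordinary Kloosterman sum $S(m,n;c)$ the factor $q^{1/2}$ is absent. Define the harmonic average by
\[
\E[W]=\frac1{|\mathcal X|}\sum_{f\in\FF}\omega_fW(f).
\]
For a rational number $u$ prime to $q$ we have
\[
\nu(u):=\frac1{|\mathcal X|}\sum_{\chi\in\mathcal X}\chi(u)=
\begin{cases}1,&u\equiv\pm1\pmod q,\\-2/(q-3),&\text{otherwise.}\end{cases}
\]

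\begin{lemma}\label{lem:orth}
If $q\nmid m$, then with $C=\sqrt{mn}/q$,
\[
\E[\ov\lambda(m)\lambda(n)\chi(u)]=\delta_{m=n}\nu(u)+O\big((mnq)^\eps q^{-1}\min(C,C^{1/2})\big).
\]
\end{lemma}
\begin{proof}
Write the modulus in \eqref{eq:pet} as $cq$. If $q\nmid c$, the average of $\chi(u)S_\chi(m,n;cq)$ is $S(m\ov q,n\ov q;c)$ times a sum modulo $q$, which is bounded by $\sum_a|\nu(ua)|\ll1$. As $J_1(x)\ll\min(1,x)$, these terms contribute
\[
\ll q^{-1}\sum_c\tau(c)(m,c)^{1/2}c^{-1/2}\min(1,C/c),
\]
which is acceptable. By \eqref{eq:weil}, the terms with $q\mid c$ contribute at most $(mnq)^\eps q^{-1/2}\min(C/q,(C/q)^{1/2})$, which is acceptable too.
\end{proof}

By a \emph{polynomial of length $Y$} we mean a sum
\begin{equation}\label{eq:poly}
H=\sum_{\substack{mk^2\le Y\\ q\nmid mk}}x(m,k)\frac{\lambda(m)\chi(k)}{\sqrt m\,k},\qquad x(m,k)\ll q^\eps,
\end{equation}
with coefficients independent of $f$ and $Y\le q^2$. By \eqref{eq:hecke}, lengths multiply under products. Lemma \ref{lem:orth} gives
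\begin{equation}\label{eq:mean}
\E|H|^2\ll(\log q)^3\max|x(m,k)|^2+q^\eps(Y/q)^{3/2}.
\end{equation}

\subsection{The model for the main terms}
Choose independent Haar random matrices $U_p\in U(2)$, and define multiplicative functions by $\lambda(p^i)=\operatorname{tr}\operatorname{Sym}^iU_p$ and $\chi(p^i)=\det U_p^i$. They satisfy \eqref{eq:hecke}, and the functions $\lambda(m)\chi(u)$ with $m\ge1$ and $u\in\mathbb Q_{>0}$ are orthonormal. We denote the expectation by $\E_0$ and apply it termwise to Dirichlet series.

Let $W$ be a finite linear combination of the $\lambda(m)\chi(u)$. Then $\E_0[\Lambda(\alpha)W]$ and $\E_0[\Lambda(\alpha)\Lambda(\beta)W]$ have only finitely many non-zero terms. We also put $Z(\alpha,\beta;W)=\E_0[\Lambda(\alpha)\ov\Lambda(\beta)W]$ for $\re(\alpha+\beta)>0$. By \eqref{eq:hecke},
\begin{equation}\label{eq:Z}
\begin{gathered}
Z(\alpha,\beta;\lambda(m)\chi(u))=\frac1{\sqrt m}\sum_{\substack{ad=m\\ au=1}}z_{a,d}(\alpha,\beta),\\
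z_{a,d}(\alpha,\beta)=\gamma(\alpha)\gamma(\beta)\zeta(1+\alpha+\beta)a^{-\alpha}d^{-\beta}.
\end{gathered}
\end{equation}
This gives the meromorphic continuation of $Z$. The poles at $\alpha+\beta=0$ cancel in $z_{a,d}(\alpha,\beta)+z_{a,d}(-\beta,-\alpha)$.

A finite linear combination $\Phi$ of the $\lambda(m)\chi(u)$ which does not depend on $q$ will be called a \emph{fixed weight}. By Lemma \ref{lem:orth}, $\E[\Phi]=\E_0[\Phi]+O(1/q)$.

\subsection{Conventions}
We write $\LL=\log q$. The shifts $\alpha,\beta$ have absolute value at most $\LL^{-1/2}$, so that $q^{|\alpha|+|\beta|}\ll q^\eps$. The small number $\eps>0$ need not be the same at each occurrence. Implied constants may depend on $\eps$, on a fixed $\delta\in(0,1/10)$, and on the fixed weights in use.

\section{The structure of the proof}
\subsection{Three twisted moments}
The analytic input consists of three formulas, proved in Sections \ref{sec:first}, \ref{sec:divisor} and \ref{sec:root} respectively. In them $k_0$ is a fixed positive integer.

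\begin{prop}\label{prop:first}
If $H$ has length $q^{1-\delta}$, then
\[
\E[\Lambda(\alpha)H\ov\chi(k_0)]=\E_0[\Lambda(\alpha)H\ov\chi(k_0)]+O(q^{-\delta/3}).
\]
\end{prop}

\begin{prop}\label{prop:second}
If $H_1,H_2$ have length $q^{1-\delta}$ and $W=H_1\ov{H_2}$, then
\[
\E[\Lambda(\alpha)\ov\Lambda(\beta)W]=Z(\alpha,\beta;W)+Z(-\beta,-\alpha;W)+O(q^{-\delta/3}).
\]
\end{prop}

\begin{prop}\label{prop:cross}
If $H$ has length $q^{4/3-\delta}$, then
\[
\E[\Lambda(\alpha)\Lambda(\beta)H\ov\chi(k_0)]=\E_0[\Lambda(\alpha)\Lambda(\beta)H\ov\chi(k_0)]+O(q^{-\delta/3}).
\]
\end{prop}

\subsection{The mollified derivatives}
The coefficients of $1/L(s,f)$ are
\[
\mu_f(n)=\sum_{mk^2=n}\mu(m)\mu^2(mk)\lambda(m)\chi(k).
\]
For a smooth real function $\psi$ supported in $[-1,\theta]$, with $\theta<1$, define the polynomial of length $q^\theta$
\[
M_\psi=\sum_n\frac{\mu_f(n)}{\sqrt n}\psi\Big(\frac{\log n}\LL\Big).
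\]
We say that $F(u,x)=\sum_{0\le i<j}u^i\psi_i(x)$ has \emph{type} $(j,\theta)$ if each $\psi_i$ is of this kind, and we write $\|F\|=1+\max_i\|\psi_i\|_{C^{12}}$. Put
\[
G_F=\sum_{0\le i<j}\LL^{-i}\Lambda^{(i)}(0)M_{\psi_i},\qquad
I(F)=\int_{-1/2}^{1/2}\int_0^\infty(\partial_uF+\partial_xF)^2\,dx\,du .
\]
Note that $G_F=0$ whenever $r_f\ge j$. In Section \ref{sec:main} we deduce the following from the three twisted moments.

\begin{prop}\label{prop:G}
Let $\Phi$ be a fixed weight. Fix $0<\theta_1<1$ and $0<\theta_2<1/3$, and let $F_i$ have type $(j,\theta_i)$. Then for $i=1,2$,
\begin{align*}
\E[\Phi G_{F_i}]&=\E_0[\Phi]\,F_i(\half,0)+O(R),\\
\E[\Phi|G_{F_i}|^2]&=\E_0[\Phi]\,\big(F_i(\half,0)^2+I(F_i)\big)+O(R),\\
\E[\Phi G_{F_1}G_{F_2}]&=\E_0[\Phi]\,F_1(\half,0)F_2(\half,0)+O(R),
\end{align*}
uniformly in $j$ and the $F_i$, where $R=(2j)^{O(j)}(\|F_1\|+\|F_2\|)^2\LL^{-1}$.
\end{prop}

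We need two more facts. The first removes the harmonic weights and is proved in Section \ref{sec:first}. The second controls the forms with a zero of very high order and is proved in Section \ref{sec:high}.

\begin{lemma}\label{lem:weights}
There is a positive function $D$ on $\FF$ such that $\omega_fD(f)$ depends only on $q$, $\E[D]=1+o(1)$ and $\E[D^2]\ll1$. For every $\eta>0$ there is a fixed weight $\Phi\ge0$ with $\E|D-\Phi|\le\eta$ for all large $q$.
\end{lemma}

\begin{lemma}\label{lem:high}
We have $r_f\ll\log\LL$ for all $f$ outside a set $\mathcal B$ with $\E[1_{\mathcal B}]\ll\LL^{-10}$.
\end{lemma}

\subsection{Deduction of the theorems}
Let
\[
K_j(u,v)=\sum_{0\le i<j}(2i+1)P_i(2u)P_i(2v)
\]
be the reproducing kernel for polynomials of degree less than $j$ on $[-\half,\half]$. Given a smooth function $0\le\rho_i\le1$ with compact support in $(0,\theta_i)$, define
\[
F_i(u,x)=\int_0^\infty\rho_i(x+t)K_j(u+t,\half+x+t)\,dt\qquad(x\ge0).
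\]
For $x<0$ use the same formula, multiplied by a fixed smooth cutoff. Then $F_i$ has type $(j,\theta_i)$. For $x\ge0$ we have $(\partial_u+\partial_x)F_i=-\rho_i(x)K_j(u,\half+x)$, so the reproducing property gives
\begin{align*}
I(F_i)&=\int\rho_i(t)^2K_j(\half+t,\half+t)\,dt\\
&\le\int\rho_i(t)K_j(\half+t,\half+t)\,dt=F_i(\half,0).
\end{align*}
Put $G=G_{F_1}+\ov{G_{F_2}}$ and $\kappa=F_1(\half,0)+F_2(\half,0)$, and let $\Phi\ge0$ be a fixed weight. Up to $O(R)$, Proposition \ref{prop:G} gives $\E[\Phi G]=\kappa\E_0[\Phi]$ and $\E[\Phi|G|^2]\le(\kappa^2+\kappa)\E_0[\Phi]$. Hence
\begin{equation}\label{eq:key}
\E[\Phi 1_{r_f\ge j}]\le\E\Big[\Phi\Big|1-\frac G{1+\kappa}\Big|^2\Big]\le\frac{\E_0[\Phi]}{1+\kappa}+O(R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
By Lemma \ref{lem:weights}, the proportion of $f\in\FF$ with $r_f\ge j$ is $p_j=\E[D1_{r_f\ge j}]/\E[D]$. Take $\Phi$ from that lemma in \eqref{eq:key}. Since $\E_0[\Phi]\le1+\eta$ and $\eta$ is arbitrary, we get $p_j\le(1+\kappa)^{-1}+o(1)$. Finally let $\rho_1$ and $\rho_2$ approach the indicator functions of $[0,1]$ and $[0,1/3]$. Then $\kappa$ tends to $\kappa_j(1)+\kappa_j(1/3)$.
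\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
We must bound $\sum_{j\ge1}p_j$. The three-term recurrence shows that
\begin{equation}\label{eq:leg}
P_{i+1}(z)\ge zP_i(z)\qquad(z\ge1).
\end{equation}
Apply \eqref{eq:key} with $\Phi=1$, $\rho_2=0$ and a fixed $\rho_1$ equal to $1$ on $[\frac12,\frac34]$. Then $\kappa\gg4^j$ by \eqref{eq:leg}, and $\|F_1\|\le e^{O(j)}$. For $j\le J:=\lfloor(\log\LL)^{1/2}\rfloor$ this gives $\E[1_{r_f\ge j}]\ll4^{-j}+\LL^{-1/2}\ll4^{-j}$. By Cauchy's inequality and Lemma \ref{lem:weights}, $p_j\ll2^{-j}$ in this range.

In the same way, the set $\mathcal B$ of Lemma \ref{lem:high} is a proportion $O(\LL^{-5})$ of $\FF$. Since $r_f\ll\LL$ always,
\[
\sum_{j>J}p_j\ll p_J\log\LL+\LL^{-4}=o(1).
\]
Theorem \ref{thm:orders} and dominated convergence now give $\limsup_q\sum_jp_j\le\sum_jc_j$.

It remains to compute. The terms $i=0,1,2$ in \eqref{eq:kappa} are $1,13,241$ when $\theta=1$, and $\frac13,\frac{49}{27},\frac{83}9$ when $\theta=\frac13$. Thus $c_1=3/7$, $c_2=27/463$ and $c_3<1/267$. Also $\frac72\int_2^3P_3(z)^2dz>5000$, so \eqref{eq:leg} gives $c_j\le4^{4-j}/5000$ for $j\ge4$. Therefore
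\[
\sum_{j\ge1}c_j<\frac37+\frac{27}{463}+\frac1{267}+\frac1{3750}<0.491.\qedhere
\]
\end{proof}

\section{The first moment and the harmonic weights}\label{sec:first}
In this section $V$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\subsection{Proof of Proposition \ref{prop:first}}
Let $N=q^{1+\delta/2}$. Mellin inversion, a shift of contour far to the left and \eqref{eq:FE} give
\[
L(\half+\alpha,f)=\sum_n\frac{\lambda(n)}{n^{1/2+\alpha}}V\Big(\frac nN\Big)+O(q^{-10}).
\]
Multiplying by $H$ and using \eqref{eq:hecke}, we obtain a sum of terms $\lambda(l)\chi(k)/(\sqrt l\,k)$ with $lk^2\le2q^{2-\delta/2}$ and with coefficients $O(q^\eps)$. Since $k=o(q)$, Lemma \ref{lem:orth} gives
\[
\E[\lambda(l)\chi(k)\ov\chi(k_0)]=\delta_{l=1}\big(\delta_{k=k_0}+O(q^{-1})\big)+O(q^{-2+\eps}\sqrt l).
\]
The errors add up to $O(q^{-\delta/2+\eps})$. In the terms with $l=1$ and $k=k_0$ we have $n\le k_0^2$, so $V(n/N)=1$. These terms form $\E_0[\Lambda(\alpha)H\ov\chi(k_0)]$. \qed

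\subsection{Proof of Lemma \ref{lem:weights}}
We adapt the method of \cite{KM}. For $\Gamma_1(q)$, Lemma \ref{lem:orth} is strong enough to take the place of a large sieve inequality. By \eqref{eq:hecke},
\[
\sum_n\frac{|\lambda(n)|^2}{n^s}=\zeta(s)D_f(s),\qquad D_f(s)=\sum_{q\nmid l}\frac{\lambda(l^2)\ov\chi(l)}{l^s}.
\]
Put $D(f)=D_f(1)$. By the Rankin--Selberg method, $D(f)>0$ and $\omega_fD(f)$ depends only on $q$.

Apart from the factor at $q$, $\zeta(2s)D_f(s)$ is the adjoint $L$-function of $f$, which is entire and has conductor $q^2$ \cite{GJ}. We move the contour to $\re s=\half+\eps$ and use the convexity bound. With $N=q^{5/4}$ this gives
\[
D(f)=\sum_{q\nmid l}\frac{\lambda(l^2)\ov\chi(l)}lV\Big(\frac lN\Big)+O(q^{-1/9}).
\]
For fixed $U$, let $D_U$ be the sum of the terms with $l\le U$. It is a real fixed weight with $\E_0[D_U]=1$, and it is bounded in terms of $U$. By Lemma \ref{lem:orth},
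\[
\E|D-D_U|^2\ll\sum_{l>U}l^{-2}+q^{-3/2+\eps}\sum_{l,l'\le2N}(ll')^{-1/2}+q^{-2/9}\ll U^{-1}+q^{-1/5}.
\]
This proves the claims about $\E[D]$ and $\E[D^2]$. As $D>0$, the same estimate holds with $|D_U|$ in place of $D_U$. For $\Phi$ we take a non-negative polynomial in $D_U$ which is uniformly close to $|D_U|$. \qed

\section{A binary divisor sum}\label{sec:divisor}
\subsection{A formula for one character}
The next lemma is a form of the relative trace formula for the split torus (compare \cite{RR}). We include a proof because the kernel does not converge absolutely in weight two.

\begin{lemma}\label{lem:RTF}
Let $\chi\in\mathcal X$, $q\nmid m$ and $m\le q^2$. Then
\begin{multline*}
\sum_{f\in\FF_\chi}\omega_f\Lambda(\alpha)\ov\Lambda(\beta)\lambda(m)
=\frac1{\sqrt m}\sum_{ad=m}\chi(a)\big(z_{a,d}(\alpha,\beta)+z_{a,d}(-\beta,-\alpha)\big)\\
+\sum_{\substack{ad-bc=m,\ q\mid c\\0<|bc|\le q^{O(1)}}}\chi(a)I(a,b,c,d)+O(q^{-5}).
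\end{multline*}
The first sum is over positive integers and the second over integers of any sign. The numbers $I(a,b,c,d)$ do not depend on $\chi$, and they are $O(q^\eps\sqrt m/(m+|bc|))$.
\end{lemma}

\begin{proof}
We have $\Lambda(\alpha)=2\pi q^{\alpha/2}\int_0^\infty f(iy)y^\alpha dy$, and $f(iy)$ decays exponentially in both $y$ and $1/(qy)$. So up to a negligible error the left side is
\begin{equation}\label{eq:period}
4\pi^2q^{(\alpha+\beta)/2}\iint_{\mathcal R}\sum_{f\in\FF_\chi}\omega_f\lambda(m)f(iy)\ov{f(iy')}\,y^\alpha y'^\beta\,dy\,dy',
\end{equation}
where $\mathcal R=\{T^{-1}\le yy'\le T\}$ and $T=q^{30}$.

Expand $\sum_f\omega_ff(z)\ov{f(w)}$ in Fourier series and apply \eqref{eq:pet}. By \eqref{eq:weil}, the moduli $c>C$ contribute
\begin{equation}\label{eq:tail}
\ll C^{-1/3}(\operatorname{Im}z\operatorname{Im}w)^{-3}e^{-\operatorname{Im}z-\operatorname{Im}w}.
\end{equation}
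For each modulus $c\le C$ we reverse the computation of the Fourier coefficients of a Poincar\'e series \cite[\S3.2]{I}, which converges absolutely when $c$ is fixed. We then use
\[
\sum_{n\ge1}ne(n\xi)=-\frac1{4\pi^2}\sum_{b\in\mathbb Z}(\xi+b)^{-2}\qquad(\operatorname{Im}\xi>0).
\]
In this way the diagonal and the moduli $c\le C$ give
\begin{equation}\label{eq:kernel}
-\frac1{4\pi^2}\sum\chi(a)\big(az+b-\ov w(cz+d)\big)^{-2},
\end{equation}
summed over $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(q)/\pm1$ with $|c|\le C$.

Now apply the Hecke operator $T_m$, whose eigenvalue is $\sqrt m\,\lambda(m)$, in the variable $z$. We find that the sum over $f$ in \eqref{eq:period} may be replaced by
\begin{equation}\label{eq:matrices}
-\frac{\sqrt m}{4\pi^2}\sum\chi(a)\big(b-cyy'+i(ay+dy')\big)^{-2}.
\end{equation}
Here the sum is over a set of integer matrices modulo $\pm1$ with determinant $m$ and $q\mid c$. It contains all such matrices with $|c|\le C$, and none with $|c|>mC$. The error \eqref{eq:tail} contributes $O(q^{O(1)}C^{-1/3})$ to \eqref{eq:period}, which is negligible when $C$ is a large enough power of $q$.

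Put $y=tr$ and $y'=t/r$. Then
\[
|b-cyy'+i(ay+dy')|^2=t^2\big(2m+b^2t^{-2}+c^2t^2+a^2r^2+d^2r^{-2}\big).
\]
Since $ad\equiv m\not\equiv0\pmod q$, neither $a$ nor $d$ is zero. A single matrix therefore contributes
\[
\ll q^\eps\sqrt m\,\big(m+|bc|+(b^2+c^2)/T\big)^{-1+\eps}
\]
to \eqref{eq:period}. By the divisor bound we may discard the matrices with $c\ne0$ and $|b|>C^2$, and we may add the missing matrices with $b=0$. The remaining matrices with $bc\neq0$ form the second sum in the lemma.

For the matrices with $bc=0$ we may take $a,d>0$. Put
\[
\varphi(v)=\sum_{n\ge1}ne^{-2\pi nv},\qquad\varphi^*(v)=\varphi(v)-(2\pi v)^{-2}.
\]
With $v=ay+dy'$, the terms of \eqref{eq:matrices} with given $a,d$ sum to $\sqrt m\,\chi(a)$ times
\begin{equation}\label{eq:singular}
\varphi(v)+(qyy')^{-2}\varphi^*\Big(\frac v{qyy'}\Big)=\varphi^*(v)+(qyy')^{-2}\varphi\Big(\frac v{qyy'}\Big).
\end{equation}
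We have $\varphi^*(v)\ll v^{-1}$ and $\varphi(v)\ll v^{-3}$. Hence $yy'$ times \eqref{eq:singular} is $O(1/\max(y,y'))$ for $yy'>T$, by the left side, and $O(q\min(y,y'))$ for $yy'<1/T$, by the right side. So we may extend the integration from $\mathcal R$ to the whole quadrant, and the resulting integral is holomorphic in the shifts.

When $\re(\alpha+\beta)>0$, the two terms on the left of \eqref{eq:singular} can be integrated separately. For a function $\Theta$ with Mellin transform $\widetilde\Theta$,
\[
\iint\Theta(ay+dy')y^\alpha y'^\beta dy\,dy'=\frac{\Gamma(1+\alpha)\Gamma(1+\beta)}{a^{1+\alpha}d^{1+\beta}}\,\frac{\widetilde\Theta(2+\alpha+\beta)}{\Gamma(2+\alpha+\beta)}.
\]
The Mellin transform of $\varphi$ for $\re s>2$, and that of $\varphi^*$ for $0<\re s<2$, are both $(2\pi)^{-s}\Gamma(s)\zeta(s-1)$. The first term thus contributes $\chi(a)z_{a,d}(\alpha,\beta)/\sqrt m$. After the substitution $(y,y')\mapsto(1/qy',1/qy)$, the second contributes $\chi(a)z_{a,d}(-\beta,-\alpha)/\sqrt m$. Analytic continuation gives the same value for all shifts.
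\end{proof}

\subsection{Proof of Proposition \ref{prop:second}}
Let $Y=q^{1-\delta}$. By \eqref{eq:hecke}, $H_1\ov{H_2}$ is a sum, with coefficients $O(q^\eps)$, of the terms
\[
\frac{\lambda(n_1n_2)\chi(u)}{gk_1k_2\sqrt{n_1n_2}},\qquad u=\frac{k_1}{n_2k_2},\qquad gn_ik_i^2\le Y .
\]
Apply Lemma \ref{lem:RTF} with $m=n_1n_2$ and average over $\chi$. This replaces $\chi(a)$ by $\nu(au)$.

If $a\mid n_1n_2$, then $au$ is a quotient of two positive integers not exceeding $Y$. Hence $\nu(au)=\delta_{au=1}+O(1/q)$. By \eqref{eq:Z}, the first sum in the lemma gives the required main terms, with error $O(q^{-1+\eps})$.

In the second sum, each solution of $ad-bc=n_1n_2$ has weight
\begin{equation}\label{eq:weight}
\ll\frac{q^\eps|\nu(au)|}{gk_1k_2\max(|ad|,|bc|)}.
\end{equation}
Put $N_i=Y/k_i^2$. Since $q\mid bc$, the solutions with $au\not\equiv\pm1$ contribute $O(q^{-2+\eps}N_1N_2/gk_1k_2)$ for each $g,k_1,k_2$, hence $O(q^{-2+\eps}Y^2)$ in all.

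The other solutions satisfy, with one choice of sign,
\begin{equation}\label{eq:two}
ak_1\equiv\pm n_2k_2,\qquad dk_2\equiv\pm n_1k_1\pmod q,
\end{equation}
the second congruence following from the first and $ad\equiv n_1n_2$. They cannot both be equalities, because $bc\ne0$. Restrict to dyadic ranges $|a|\asymp A$ and $|d|\asymp B$, and count the pairs $(a,n_2)$.
\begin{itemize}
\item If $ak_1\mp n_2k_2=hq$ with $h\neq0$, then $h\ll Ak_1/q$, since $n_2k_2\le Y$. As $h$ and $n_2$ determine $a$, there are $O(AN_2k_1/q)$ such pairs.
\item If $ak_1=\pm n_2k_2$, then $a$ determines $n_2$ and is a multiple of $k_2/(k_1,k_2)$. There are $O(Ak_1/k_2)$ such pairs.
\end{itemize}
The pairs $(d,n_1)$ are counted symmetrically, and there are then $O(q^\eps)$ choices of $b$ and $c$. By \eqref{eq:weight}, the contribution of the solutions of \eqref{eq:two} is
\[
\ll q^\eps\sum_{g,k_1,k_2\le Y}\frac1{gk_1k_2}\Big(\frac{N_1N_2k_1k_2}{q^2}+\frac{N_2k_2}q+\frac{N_1k_1}q\Big)\ll q^\eps\Big(\frac{Y^2}{q^2}+\frac Yq\Big).
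\]
This completes the proof. \qed

\section{The moment containing the root number}\label{sec:root}
In this section we prove Proposition \ref{prop:cross}. Let $Y=q^{4/3-\delta}$.

\subsection{Reduction to Kloosterman sums}
\begin{lemma}\label{lem:root}
If $q\nmid l$, then
\[
\E[\epsilon_f\ov\lambda(n)\lambda(l)\chi(u)]=\frac{2\pi}{\sqrt q}\sum_{q\nmid c}\nu\Big(\frac{ul}c\Big)\frac{S(n,l\ov q;c)}cJ_1\Big(\frac{4\pi}c\sqrt{\frac{ln}q}\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:FE}, $\epsilon_f\ov\lambda(n)=-q^{-1/2}\mathfrak g(\chi)\ov\lambda(qn)$. Apply \eqref{eq:pet}, which has no diagonal term here, and write the modulus as $cq$. If $q\mid c$, adding $c$ to $\ov a$ multiplies each term of $S_\chi(qn,l;cq)$ by $e(l/q)\ne1$, so the sum vanishes. If $q\nmid c$, the Chinese remainder theorem gives
\[
S_\chi(qn,l;cq)=\chi(l\ov c)\,\mathfrak g(\ov\chi)\,S(n,l\ov q;c).
\]
Since $\mathfrak g(\chi)\mathfrak g(\ov\chi)=q$, the lemma follows on averaging over $\chi$.
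\end{proof}

The usual contour shift and \eqref{eq:FE} give
\begin{gather*}
\Lambda(\alpha)\Lambda(\beta)=\epsilon_f\big(A(\alpha,\beta)+A(\beta,\alpha)\big),\\
A(\alpha,\beta)=\frac1{2\pi i}\int_{(1)}\Lambda(\alpha+s)\ov\Lambda(-\beta+s)e^{s^2}\frac{ds}s
=\sum_{n_1,n}\frac{\lambda(n_1)\ov\lambda(n)}{n_1^{1/2+\alpha}n^{1/2-\beta}}V(n_1n),
\end{gather*}
where now
\[
V(x)=\frac1{2\pi i}\int_{(1/2)}\gamma(\alpha+s)\gamma(-\beta+s)x^{-s}e^{s^2}\frac{ds}s .
\]
Both $V(x)$ and $xV'(x)$ are $O(q^\eps(1+x/q)^{-B})$ for any $B$. The terms with $q\mid n_1$ are therefore $O(q^{-1/2+\eps})$. Since $\E|H|\ll q^{1/4}$ by \eqref{eq:mean}, they may be discarded.

Multiply $\lambda(n_1)$ into $H$ using \eqref{eq:hecke}. Then $\E[\epsilon_fA(\alpha,\beta)H\ov\chi(k_0)]$ becomes a sum of expressions
\begin{equation}\label{eq:terms}
\frac1{\sqrt l\,k}\sum_n\frac{V(n_1n)}{n^{1/2-\beta}}\,\E\big[\epsilon_f\ov\lambda(n)\lambda(l)\chi(k/k_0)\big]
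\end{equation}
with $n_1\mid lk^2$, $lk^2\le n_1Y$ and $q\nmid lk$. We may assume $n_1\le q^{1+\eps}$, and then each pair $(l,k)$ occurs with total coefficient $O(q^\eps)$. We insert Lemma \ref{lem:root}, and separate the terms according as $ck_0=kl$ or not.

\subsection{The error terms}
Consider the terms with $ck_0\ne kl$. Fix $k$ and dyadic ranges $l\asymp X$, $n\asymp N$, $c\asymp C'$. By the decay of $V$ we may assume that
\[
C:=(XN/q)^{1/2}\ll q^\eps Y^{1/2}/k .
\]
We claim that
\begin{equation}\label{eq:count}
\sum_{\substack{l\asymp X,\ c\asymp C'\\ck_0\ne kl}}\Big|\nu\Big(\frac{kl}{k_0c}\Big)\Big|\ll\frac{kXC'}q .
\end{equation}
This is clear for the pairs where $\nu=O(1/q)$. The other pairs satisfy $ck_0\mp kl=hq$ with $0<|h|\ll(C'+kX)/q$. If $kX\ge C'$ we count them by $(h,c)$, and otherwise by $(h,l)$. Either way we obtain \eqref{eq:count}.

Weil's bound gives $\sum_{n\asymp N}|S(n,l\ov q;c)|\ll Nc^{1/2+\eps}$. So the ranges under consideration contribute
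\[
\ll\frac{q^\eps}{k\sqrt{qXN}}\cdot\frac{kXC'}q\cdot NC'^{-1/2+\eps}\min\Big(1,\frac C{C'}\Big).
\]
The sum of this over dyadic $C'$ is $O(q^{-1+\eps}C^{3/2})$, which is $O(q^{-1+\eps}Y^{3/4}k^{-3/2})$. Summing over $k$, $X$ and $N$ gives a total of $O(q^{-3\delta/4+\eps})$.

\subsection{The terms with $ck_0=kl$}
Here we carry out the sum over $n$. Let
\[
\Psi(x)=x^{-1/2+\beta}V(n_1x)J_1\Big(\frac{4\pi}c\sqrt{\frac{lx}q}\Big).
\]
As $l\ll c$, the argument of the Bessel function is $O(\sqrt{x/q})$. It follows that $\int_0^1|\Psi|$ and the total variation of $\Psi$ on $[1,\infty)$ are $O(q^{-1/2+\eps}\sqrt l/c)$. Summing geometric series gives
\[
\sum_{n\le x}S(n,l\ov q;c)=x\,\delta_{c=1}+O(c\log2c).
\]
By partial summation, this part of \eqref{eq:terms} equals
\[
\frac{\delta_{c=1}}{\sqrt l\,k}\,\frac{2\pi}{\sqrt q}\int_0^\infty\Psi(x)\,dx+O\Big(\frac{q^{-1+\eps}}{kc}\Big).
\]
The errors add up to $O(q^{-1+\eps})$.

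For $\re s=\half$ we have the absolutely convergent integral
\[
\int_0^\infty x^{-1/2+\beta-s}J_1\big(4\pi\sqrt{lx/q}\big)\,dx=\Big(\frac{\hat q^2}l\Big)^{1/2+\beta-s}\frac{\Gamma(1+\beta-s)}{\Gamma(1-\beta+s)} .
\]
Thus for $c=1$, that is for $kl=k_0$,
\[
\frac{2\pi}{\sqrt q}\int_0^\infty\Psi(x)\,dx=\frac1{2\pi i}\int_{(1/2)}\frac{\gamma(\alpha+s)\gamma(\beta-s)}{n_1^s\,l^{1/2+\beta-s}}e^{s^2}\frac{ds}s .
\]
On the other hand,
\[
\E_0[\Lambda(\beta-s)\lambda(l)\chi(k/k_0)]=\delta_{kl=k_0}\,\gamma(\beta-s)\,l^{-1/2-\beta+s}.
\]
Write $Z^+(\alpha,\beta)=\E_0[\Lambda(\alpha)\Lambda(\beta)H\ov\chi(k_0)]$. We have shown that
\[
\E[\epsilon_fA(\alpha,\beta)H\ov\chi(k_0)]=\frac1{2\pi i}\int_{(1/2)}Z^+(\alpha+s,\beta-s)e^{s^2}\frac{ds}s+O(q^{-\delta/3}).
\]

We do not evaluate this integral. Instead we combine it with the other half of the approximate functional equation, as in \cite{S2} and \cite[\S8.2]{Y}. The function $Z^+$ is symmetric, so the substitution $s\mapsto-s$ turns the integral for $A(\beta,\alpha)$ into minus the integral above, taken on $\re s=-\half$. The only pole between the two lines is at $s=0$, with residue $Z^+(\alpha,\beta)$. This proves Proposition \ref{prop:cross}. \qed

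\section{The main terms}\label{sec:main}
We now prove Proposition \ref{prop:G}. The main terms have the shape familiar from Conrey's work on the zeta function \cite{C}. To keep the errors uniform in the mollifier we evaluate them by Fourier inversion, as in \cite[Appendix D]{GT}.

A fixed weight is a finite sum of terms $H\ov\chi(k_0)$ with $H$ of bounded length. So Propositions \ref{prop:first}--\ref{prop:cross} apply, with a suitable $\delta$, to all the averages below. Put $\alpha=a/\LL$ and $\beta=b/\LL$ with $|a|=\frac12$ and $|b|=\frac14$, and normalize the functions $\psi$ to have $C^{12}$ norm at most $1$. We can write
\[
\psi(x)=\int_{\mathbb R}\hat\psi(\xi)e^{-(1+i\xi)x}d\xi,\qquad\hat\psi(\xi)\ll(1+|\xi|)^{-12}.
\]
Termwise, this means that
\[
M_\psi=\int_{\mathbb R}\hat\psi(\xi)L(\half+z)^{-1}d\xi,\qquad z=\frac{1+i\xi}\LL .
\]

\subsection{The first and third formulas}
In $\E_0[\Phi L(\half+\alpha)/L(\half+z)]$, each prime not occurring in $\Phi$ contributes the factor $1$. The finite product that remains is bounded, and equals $\E_0[\Phi]+O(|\alpha|+|z|)$. Also $\gamma(\alpha)=e^{a/2}+O(1/\LL)$. Proposition \ref{prop:first} therefore gives
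\begin{equation}\label{eq:m1}
\E[\Phi\Lambda(\alpha)M_\psi]=\E_0[\Phi]e^{a/2}\psi(0)+O(1/\LL).
\end{equation}
The same argument with Proposition \ref{prop:cross} gives
\begin{equation}\label{eq:m3}
\E[\Phi\Lambda(\alpha)\Lambda(\beta)M_{\psi_1}M_{\psi_2}]=\E_0[\Phi]e^{(a+b)/2}\psi_1(0)\psi_2(0)+O(1/\LL),
\end{equation}
when $\psi_i$ is supported in $[-1,\theta_i]$.

\subsection{The second formula}
Let $W=\Phi M_{\psi_1}\ov{M_{\psi_2}}$, and use the variable $w=(1+i\xi')/\LL$ for $\psi_2$. At a prime not occurring in $\Phi$, the Euler factor of
\[
\E_0\Big[\Phi\,\frac{L(\half+\alpha)\ov L(\half+\beta)}{L(\half+z)\ov L(\half+w)}\Big]
\]
is $1+p^{-1}(p^{-\alpha}-p^{-z})(p^{-\beta}-p^{-w})+O(p^{-3/2})$, provided that the four variables have real part at least $-1/10$. Hence
\begin{multline*}
Z(\alpha,\beta;W)=\gamma(\alpha)\gamma(\beta)\zeta(1+\alpha+\beta)\\
\times\iint\hat\psi_1(\xi)\hat\psi_2(\xi')\frac{\zeta(1+z+w)\,A_\Phi(\alpha,\beta,z,w)}{\zeta(1+\alpha+w)\zeta(1+\beta+z)}\,d\xi\,d\xi',
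\end{multline*}
where $A_\Phi$ is holomorphic and bounded in that region and equals $\E_0[\Phi]$ at the origin. This identity holds first for $\re\alpha,\re\beta>0$, and then by continuation for $\re\alpha,\re\beta>-1/\LL$.

The quotient in the integrand is always $O(\LL^3)$, so the region where $|\xi|+|\xi'|>\LL^{1/2}$ contributes $O(\LL^{-5/2})$ to the integral. Elsewhere we use $\zeta(1+s)=s^{-1}(1+O(|s|))$. Since
\[
\iint\hat\psi_1(\xi)\hat\psi_2(\xi')\frac{(b+1+i\xi)(a+1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=B(a,b),
\]
where $B(a,b)=\int_0^\infty(b\psi_1-\psi_1')(a\psi_2-\psi_2')\,dx$, we obtain
\[
Z(\alpha,\beta;W)=\E_0[\Phi]\frac{e^{(a+b)/2}}{a+b}B(a,b)+O(1/\LL).
\]
The same holds at $(-\beta,-\alpha)$. Moreover $B(a,b)-B(-b,-a)=(a+b)\psi_1(0)\psi_2(0)$. Proposition \ref{prop:second} now gives
\begin{multline}\label{eq:m2}
\E[\Phi\Lambda(\alpha)\ov\Lambda(\beta)M_{\psi_1}\ov{M_{\psi_2}}]=\E_0[\Phi]\Big(e^{(a+b)/2}\psi_1(0)\psi_2(0)\\
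+\int_{-1/2}^{1/2}\int_0^\infty e^{(a+b)u}(a\psi_1+\psi_1')(b\psi_2+\psi_2')\,dx\,du\Big)+O(1/\LL).
\end{multline}

Observe that $e^{au}(a\psi+\psi')=(\partial_u+\partial_x)(e^{au}\psi(x))$. Differentiating $i$ times at $a=0$ turns $\Lambda(\alpha)$ into $\LL^{-i}\Lambda^{(i)}(0)$ and $e^{au}$ into $u^i$, and similarly for $b$. We perform these differentiations in \eqref{eq:m1}--\eqref{eq:m2} by Cauchy's formula on the circles $|a|=\frac12$ and $|b|=\frac14$. This multiplies the errors by at most $(4^jj!)^2$. Proposition \ref{prop:G} follows by linearity. \qed

\section{Zeros of high order}\label{sec:high}
It remains to prove Lemma \ref{lem:high}. Let $\eta=100\log\LL/\LL$ and $Y=q^{1/2}$, and put
\[
M=\sum_{n\le Y}\mu_f(n)n^{-1/2-\eta}.
\]
Propositions \ref{prop:first} and \ref{prop:second} with $\alpha=\beta=\eta$ give
\[
\E|L(\half+\eta)M-1|^2=\E_0|L(\half+\eta)M-1|^2+\frac{Z(-\eta,-\eta;|M|^2)}{\gamma(\eta)^2}+O(q^{-1/100}).
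\]
In the model, the Dirichlet coefficients of $LM-1$ vanish for $n\le Y$, are bounded by the fourfold divisor function $\tau_4(n)$, and are pairwise orthogonal. So the first term is at most
\[
\sum_{n>Y}\tau_4(n)^2n^{-1-2\eta}\ll Y^{-\eta}\eta^{-16}\ll\LL^{-30}.
\]
By \eqref{eq:hecke} and \eqref{eq:Z}, the second term is
\[
\ll q^{-2\eta}\eta^{-1}\sum_{g,k_1,k_2,n_1,n_2\le Y}\frac{\tau(n_1n_2)}{gk_1k_2n_1n_2}\ll\LL^{-30}.
\]
Also $\E|M|^2\ll\LL^3$ by \eqref{eq:mean}. By Chebyshev's inequality, we have $|L(\half+\eta)M|\ge\half$ and $|M|\le\LL^7$ outside a set of harmonic measure $O(\LL^{-10})$. For the remaining forms $|\Lambda(\eta)|\gg\LL^{-7}$.

Proposition \ref{prop:second} with $W=1$ and $\beta=\ov\alpha$ shows that $\E|\Lambda(\alpha)|^2\ll\LL^{O(1)}$ on the circle $|\alpha|=4\eta$. By Cauchy's formula and Chebyshev's inequality, it follows that $\max_{|\alpha|\le3\eta}|\Lambda(\alpha)|\ll\LL^{O(1)}$ outside another set of harmonic measure $O(\LL^{-10})$.

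Let $\mathcal B$ be the union of the two exceptional sets. For $f\notin\mathcal B$, Jensen's formula on the disc $|\alpha-\eta|\le2\eta$ gives
\[
r_f\log2\le\log\frac{\max_{|\alpha|\le3\eta}|\Lambda(\alpha)|}{|\Lambda(\eta)|}\ll\log\LL .
\]
This proves Lemma \ref{lem:high} and completes the proof of Theorem \ref{thm:rank}. \qed

\begin{thebibliography}{KMV}
\bibitem[AL]{AL} A. O. L. Atkin and W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978).
\bibitem[B]{B} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque 228 (1995).
\bibitem[CL]{CL} V. Chandee and X. Li, \emph{The sixth moment of automorphic $L$-functions}, Algebra Number Theory 11 (2017).
\bibitem[C]{C} J. B. Conrey, \emph{More than two fifths of the zeros of the Riemann zeta function are on the critical line}, J. Reine Angew. Math. 399 (1989).
\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).
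\bibitem[GT]{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).
\bibitem[I]{I} H. Iwaniec, \emph{Topics in Classical Automorphic Forms}, Amer. Math. Soc., 1997.
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem[IL]{IL} H. Iwaniec and X. Li, \emph{The orthogonality of Hecke eigenvalues}, Compos. Math. 143 (2007).
\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000).
\bibitem[KMN]{KMN} R. Khan, D. Mili\'cevi\'c and H. T. Ngo, \emph{Nonvanishing of Dirichlet $L$-functions, II}, Math. Z. 300 (2022).
\bibitem[KL]{KL} A. Knightly and C. Li, \emph{Kuznetsov's trace formula and the Hecke eigenvalues of Maass forms}, Mem. Amer. Math. Soc. 224 (2013).
\bibitem[KM]{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. 100 (1999).
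\bibitem[KMV]{KMV} E. Kowalski, P. Michel and J. VanderKam, \emph{Non-vanishing of high derivatives of automorphic $L$-functions at the center of the critical strip}, J. Reine Angew. Math. 526 (2000).
\bibitem[MV]{MV} P. Michel and J. VanderKam, \emph{Non-vanishing of high derivatives of Dirichlet $L$-functions at the central point}, J. Number Theory 81 (2000).
\bibitem[RR]{RR} D. Ramakrishnan and J. Rogawski, \emph{Average values of modular $L$-series via the relative trace formula}, Pure Appl. Math. Q. 1 (2005).
\bibitem[S1]{S1} K. Soundararajan, \emph{Mean-values of the Riemann zeta-function}, Mathematika 42 (1995).
\bibitem[S2]{S2} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. 152 (2000).
\bibitem[Y]{Y} M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions}, Ann. of Math. 173 (2011).
\end{thebibliography}
\end{document}
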